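\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mbe}{{\mathbb E}}
\newcommand{\mbp}{{\mathbb P}}
\newcommand{\mbr}{{\mathbb R}}
\newcommand{\te}{\widetilde{\mathbb E}}
\newcommand{\mca}{{\mathcal A}}
\newcommand{\mce}{{\mathcal E}}
\newcommand{\mcf}{{\mathcal F}}
\newcommand{\mci}{{\mathcal I}}
\newcommand{\mcp}{{\mathcal P}}
\newcommand{\mcv}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strong Convergence of Planar Yang-Mills]{Strong Convergence of Planar Yang-Mills with Prescribed Boundary Holonomy}
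\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take the large-$N$ limit of $SU(N)$ Yang-Mills theory on a disc with an arbitrarily prescribed boundary holonomy, and determine exactly when the operator norms of polynomials in the holonomies of rectifiable loops converge to those of the master field.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the $SU(N)$ Yang-Mills field on a plane disc of area $T$, conditioned on its boundary holonomy being conjugate to $e^{iA_N}$. Here $A_N$ is hermitian and traceless, with spectrum of diameter at most $2\pi$; every conjugacy class has this form. We assume only that the spectral measure of $A_N$ has a limit $\nu$. Our main result, Theorem \ref{T:disc}, shows that the normalized trace of every polynomial in the holonomies of rectifiable loops converges, and gives a necessary and sufficient condition for the convergence to be \emph{strong}, that is, for the operator norms to converge to those of the limit as well. In an explicit subcritical range of $(\nu,T)$ the condition is that $A_N$ have no outlying eigenvalues. Outside this range it is that $e^{iA_N}$ have none. All deviations have probability exponentially small in $N$.

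The unconditioned field on the plane is a mixture of these fields. Its large-$N$ limit, the master field of Singer \cite{Si}, was studied by Xu \cite{Xu} and constructed by Anshelevich and Sengupta \cite{AS}, whose Theorem 6.1 gives convergence in distribution for loops made of finitely many radial and cross radial arcs. L\'evy \cite{Le17} treated all rectifiable loops. Convergence of traces has since been proved on the sphere \cite{DN}, on the torus \cite{DL}, and in higher genus \cite{Da}. Prescribed boundary holonomies were considered in physics by Gross and Matytsin \cite{GM}.

The theory of strong convergence began with Haagerup and Thorbj{\o}rnsen \cite{HT}; see also \cite{Ma,CM}. The closest result to ours is that of Collins, Dahlqvist and Kemp \cite{CDK} on unitary Brownian motion, which gives strong convergence of the unconditioned field on a finite planar graph. It relies on the independence of the lasso holonomies, and conditioning destroys this independence.

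We use instead the Markov property and a convexity property of the heat kernel. From these we show that matrix entries of holonomies are exponentially concentrated, given the field inside a loop. As the loop sweeps out the disc, this concentration prevents an outlying eigenvalue from crossing a barrier supplied by free subordination. The argument needs no smoothness of the limiting spectral densities, so it applies unchanged at phase transitions.

\section{Bridges, Alcoves, and Drifts}\label{s:bridge}

We write $\tr=\frac1N\Tr$ and $\norm{Z}_2=(\tr Z^*Z)^{1/2}$, and $\norm{Z}$ is the operator norm. A $2\pi$-periodic function is applied to a unitary through its eigenangles. A sequence of normal matrices with a limiting spectral measure has \emph{no outliers} if the spectra eventually lie in every neighborhood of the support of that measure.

Random variables $Z_N$ converge \emph{exponentially} to a constant $z$ if for every $\eps>0$ there is $c>0$ such that $\mbp(|Z_N-z|>\eps)\le e^{-cN}$ for large $N$. If the $Z_N$ are uniformly bounded, their conditional expectations then converge exponentially too, by Markov's inequality. A diagonal argument gives the following \emph{selection principle}. Suppose that countably many sequences converge exponentially, and that events $B_N$ have probability $e^{-o(N)}$ along a subsequence. Then we can choose outcomes in the $B_N$ along which all these sequences converge to their limits.

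Let $(Y_p)$ be an orthonormal basis of the traceless hermitian matrices for the inner product $N\Tr(YY')$. For every matrix $Q$,
\begin{equation}\label{E:casimir}
\sum_pY_pQY_p=\tr Q-N^{-2}Q,\qquad N\sum_p\Tr(Y_pQ)Y_p=Q-\tr Q.
\end{equation}
Brownian motion on $SU(N)$ solves the Stratonovich equation $dW=i\,dB\,W$, where $B=\sum_p B^pY_p$ and the $B^p$ are independent standard Brownian motions. Let $p_t$ be its heat kernel. Each conjugacy class of $SU(N)$ contains exactly one diagonal matrix $e^{ix}$ with $x$ in the \emph{alcove}
\[
\mathfrak A=\{x\in\mbr^N:\ x_1\le\dots\le x_N\le x_1+2\pi,\ \ x_1+\dots+x_N=0\}.
\]
We extend the labels to all integers by $x_{j+N}=x_j+2\pi$.

Fix $a^-,a^+\in\mathfrak A$, depending on $N$. \emph{We assume throughout that the measures $\frac1N\sum_{j=1}^N\delta_{a_j^\pm}$ converge.} Put
\[
h^-_t(U)=\int p_t(Uke^{-ia^-}k^{-1})\,dk,\qquad h^+_t(U)=\int p_{T-t}(Uke^{-ia^+}k^{-1})\,dk.
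\]
The \emph{bridge} $(U_t)_{0\le t\le T}$ starts uniformly on the class of $e^{ia^-}$, and its law on $[0,t]$, $t<T$, has density $h_t^+(U_t)/h_0^+(U_0)$ relative to Brownian motion. It ends in the class of $e^{ia^+}$. The density of $U_t$ is proportional to $h^-_th^+_t$, and time reversal exchanges the two signs. The bridge is the holonomy along a family of nested loops sweeping out an annulus, or a disc when $a^-=0$.

Let $x(t)\in\mathfrak A$ be the class of $U_t$. The radial part of Brownian motion is a Doob transform of Euclidean Brownian motion killed at the walls of the alcove \cite{HW}. Hence $x(\cdot)$ is a Brownian bridge from $a^-$ to $a^+$ in the hyperplane $\sum x_j=0$, with variance $1/N$ per unit time, conditioned to stay in $\mathfrak A$. Endpoints on the walls are understood as limits.

Define traceless hermitian matrices $b^\pm_t(U)$ by
\[
N\Tr\bigl(b^\pm_t(U)Y\bigr)=\frac{d}{d\theta}\Big|_{\theta=0}\log h^\pm_t(e^{i\theta Y}U)
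\]
for traceless hermitian $Y$. Since $h_t^\pm$ is central, $b_t^\pm(U)$ commutes with $U$ and also gives the derivative along $Ue^{i\theta Y}$. We abbreviate $b^\pm_t(U_t)$ to $b^\pm_t$. By Girsanov's theorem,
\begin{equation}\label{E:sde}
dU_t=i\,(dB_t+b^+_t\,dt)\,U_t
\end{equation}
for a Brownian motion $B$ as above. Invariant vector fields commute with the Laplacian, so $b^+_t$ is a martingale on $[0,T)$.

When $t$ is fixed we put $F^\pm(x)=\frac1N\log h^\pm_t(e^{i(x-\bar x)})$ for $x\in\mbr^N$, where $\bar x$ is the mean of the coordinates. For $x\in\mathfrak A$ the matrix $b_t^\pm(e^{ix})$ is diagonal with entries $b_j^\pm=\partial_jF^\pm(x)$, and we set $b^\pm_{j+N}=b^\pm_j$.

The next lemma is a case of Hamilton's matrix Harnack inequality \cite{Ha}. We derive it from a Cameron-Martin identity that goes back to Frenkel \cite{Fr}.

\begin{lemma}\label{L:convex}
For traceless hermitian $Y$, the function
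\[
\theta\mapsto\frac1N\log h^+_t(e^{i\theta Y}U)+\frac{\theta^2\Tr Y^2}{2(T-t)}
\]
is convex. For $x\in\mathfrak A$ and integers $j<l$,
\begin{equation}\label{E:mono}
b^+_l-b^+_j\ge-\frac{x_l-x_j}{T-t},\qquad\text{and}\qquad\norm{b^+_t(U)}\le\frac{2\pi}{T-t}.
\end{equation}
The same holds for $h^-$ and $b^-$, with $t$ in place of $T-t$.
\end{lemma}

\begin{proof}
Let $W_0=1$. The process $e^{-i\theta rY/s}W_r$, $0\le r\le s$, is a Brownian motion with constant drift $-\theta Y/s$. So for almost every $U$,
\[
p_s(e^{i\theta Y}U)\,e^{N\theta^2\Tr Y^2/2s}=p_s(U)\,\mbe\bigl[e^{-N\theta\Tr(YB_s)/s}\bigm|W_s=U\bigr].
\]
By H\"older's inequality and continuity, the left side is log-convex in $\theta$ for every $U$. Averages of log-convex functions are log-convex, which proves the first claim.

In particular $F^+(x)+|x|^2/(2(T-t))$ is convex. The function $F^+$ is invariant under the affine reflection exchanging $x_j$ and $x_l$. Monotonicity of the gradient between $x$ and its mirror image gives the first inequality in (\ref{E:mono}). Thus any two entries of $b^+$ differ by at most $2\pi/(T-t)$. Their sum is zero, which gives the second.
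\end{proof}

\begin{lemma}\label{L:modulus}
There are $C,c>0$, depending only on $T$, such that for $u\ge0$,
\begin{equation}\label{E:modulus}
\mbp\Bigl(\sup_{s\le t\le s+\delta}\norm{U_t-U_s}>(C+u)\sqrt\delta\Bigr)\le2e^{-cNu^2}.
\end{equation}
This also holds conditionally on $U_s$, if $C$ may depend on a lower bound for $T-s-\delta$. Let $m_j(t)=\mbe x_j(t)$. Then $|m_j(t)-m_j(s)|\le C\sqrt{|t-s|}+o(1)$ uniformly, and $\sup_{j,t}|x_j(t)-m_j(t)|\to0$ exponentially.
\end{lemma}

\begin{proof}
Let $W$ solve (\ref{E:sde}) without drift, with $W_s=1$. The path $W_t^{-1}U_t$ has derivative of norm $\norm{b_t^+}$, so
\[
\norm{U_t-U_s}\le\norm{W_t-1}+\int_s^t\norm{b^+_r}dr.
\]
The same computation shows that, for a unit vector $\xi$, the variable $\sup_t|W_t\xi-\xi|$ is a $\sqrt{\delta/N}$-Lipschitz function of $B$ in Cameron-Martin directions. Its mean is at most $C\sqrt\delta$ by Doob's inequality. Gaussian concentration, a $\frac12$-net of $5^{2N}$ unit vectors, and (\ref{E:mono}) give the conditional statement. They give (\ref{E:modulus}) on $[0,T/2]$, and time reversal covers $[T/2,T]$.

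If the supremum in (\ref{E:modulus}) is at most $1$, then $U_t=e^{iY}U_s$ with $\norm Y\le2\norm{U_t-U_s}$, and $\Tr Y=0$ by continuity in $t$. Along the path $e^{i\theta Y}U_s$ each eigenangle has speed at most $\norm Y$. Hence $|x_j(t)-x_j(s)|\le2\norm{U_t-U_s}$, which gives the bound on $m_j$. By Pr\'ekopa's theorem, the density of $x(t)$ is $e^{-N|x|^2/2t}$ times a log-concave function. Therefore $\mbp(|x_j(t)-m_j(t)|>\eps)\le2e^{-N\eps^2/2T}$. A union bound over $j$ and over a fine grid of times completes the proof.
\end{proof}

By Helly's theorem, every subsequence has a further subsequence along which
\[
m_{\lfloor\alpha N\rfloor}(t)\to X(t,\alpha)
\]
for all $t\in[0,T]$ and all continuity points $\alpha$ of $X(t,\cdot)$. We call $X$ a \emph{limit shape}. It is nondecreasing in $\alpha$, with $X(t,\alpha+1)=X(t,\alpha)+2\pi$ and $\int_0^1X\,d\alpha=0$. The one-sided limits $X(\cdot,\alpha\pm)$ are uniformly H\"older continuous. The spectral measure of $U_t$ converges exponentially to the image $\mu_t$ on the circle of Lebesgue measure on $(0,1)$ under $X(t,\cdot)$. Let $S_t$ be the support of $\mu_t$. We work along such a subsequence until we prove, in Proposition \ref{P:unique}, that $X$ is unique.

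\section{Moving One Eigenvalue}\label{s:one}

In this section we show that the drift is asymptotically a continuous function of $U_t$ and that its entries are concentrated. Here and in section \ref{s:lines}, constants and moduli of continuity are uniform when the times range over a compact subset of $(0,T)$.

Let $H$ be the Hilbert transform on the circle, with kernel $\frac12\cot\frac{x-y}2$. For a trigonometric polynomial $\psi$ and a probability measure $\mu$ put
\[
\mci_\mu\psi(x)=\frac d{dx}\int\bigl(\psi(x)-\psi(y)\bigr)\,\tfrac12\cot\tfrac{x-y}2\,\mu(dy).
\]
By (\ref{E:casimir}) and (\ref{E:sde}), the It\^o drift of the matrix $\psi(U_t)$ is
\begin{equation}\label{E:ito}
\psi'(U_t)\,b^+_t+(\mci_{\hat\mu}\psi)(U_t)+O(N^{-2}),
\end{equation}
where $\hat\mu$ is the spectral measure of $U_t$.

\begin{lemma}\label{L:weakdrift}
For $0<t<T$, the traces $\tr(\psi(U_t)b^\pm_t)$ converge exponentially.
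\end{lemma}

\begin{proof}
Since $\tr b_t^\pm=0$, we may assume that $\psi=\phi'$ for a trigonometric polynomial $\phi$. By (\ref{E:ito}), Lemma \ref{L:modulus} and the martingale property of $b^+$,
\[
\tr(\psi(U_t)b^+_t)=\tfrac1\delta\,\mbe\bigl[\tr\phi(U_{t+\delta})-\tr\phi(U_t)\bigm|U_t\bigr]-\tr(\mci_{\hat\mu}\phi)(U_t)+O(\sqrt\delta+N^{-2}).
\]
The first two terms on the right converge exponentially, and $\delta$ is arbitrary. For $b^-$, reverse time.
\end{proof}

Fix $t\in(0,T)$. By Weyl's formula the eigenangles of $U_t$ have density proportional to
\[
D(x)=e^{N(F^+(x)+F^-(x))}\prod_{1\le j<l\le N}|e^{ix_j}-e^{ix_l}|^2.
\]
Let $e_j$ be the coordinate vectors. Translation invariance of Haar measure on the maximal torus shows that
\begin{equation}\label{E: ratio}
\sum_{j=1}^N\int_{-\pi}^\pi\frac{D(x+\theta e_j)}{D(x)}\,d\theta
\end{equation}
has expectation $2\pi N$ when $x=x(t)$.

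\begin{definition}
A deterministic sequence or subsequence of matrices $U\in SU(N)$, with classes $x\in\mathfrak A$, is {\rm typical} at time $t$ if its spectral measure tends to $\mu_t$, the traces $\tr(\psi(U)b_t^\pm(U))$ tend to the limits in Lemma \ref{L:weakdrift}, and {\rm(\ref{E: ratio})} is at most $e^{o(N)}$.
\end{definition}

By Markov's inequality and the selection principle, any events of probability $e^{-o(N)}$ contain outcomes along which $U_t$ is typical.

\begin{prop}\label{P:drift}
The measure $\mu_t$ has a density $\rho_t\le C$, and $H\rho_t$ is continuous. There are a modulus of continuity $\varpi$ and functions $f_t^\pm$ on $S_t$, with $f_t^++f_t^-=-2H\rho_t$, such that the following holds. Every typical sequence has a subsequence along which
\begin{equation}\label{E:bf}
\norm{b^\pm_t(U)-f^\pm(U)}\to0
\end{equation}
for some extensions $f^\pm$ of $f_t^\pm$ to the circle having modulus $\varpi$. Moreover, for $|\theta|<\pi$,
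\begin{equation}\label{E:C1}
\limsup_N\max_j\bigl(F^+(x+\theta e_j)-F^+(x)-\theta b^+_j\bigr)\le|\theta|\,\varpi(|\theta|).
\end{equation}
\end{prop}

\begin{proof}
Let $\mcv(y)=\int\log|e^{iy}-e^{iz}|\,\mu_t(dz)$. Take a typical sequence and any labels $j=j_N$ in $\{1,\dots,N\}$. By (\ref{E:mono}) we may pass to a subsequence along which $x_j\to y$, $b_j^\pm\to\beta^\pm$, and $F^\pm(x+\theta e_j)-F^\pm(x)$ converges uniformly to a continuous function $\varphi^\pm(\theta)$. Lemma \ref{L:convex} gives
\begin{equation}\label{E:lower}
\varphi^\pm(\theta)\ge\beta^\pm\theta-C\theta^2.
\end{equation}

By Jensen's inequality, the average of $\frac1N\log\bigl(D(x+\theta e_j)/D(x)\bigr)$ over any fixed interval of values of $\theta$ is at most $o(1)$. The average of $\frac1N\sum_{l\ne j}\log|e^{i(x_j+\theta)}-e^{ix_l}|$ over that interval tends to the average of $\mcv(y+\theta)$. Its value at $\theta=0$ has upper limit at most $\mcv(y)$, by upper semicontinuity. Hence
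\begin{equation}\label{E:upper}
\varphi^+(\theta)+\varphi^-(\theta)+2\mcv(y+\theta)\le2\mcv(y)
\end{equation}
for almost all $|\theta|<\pi$. Since $|re^{iy}-e^{iz}|^2\ge r|e^{iy}-e^{iz}|^2$, the value of $\mcv$ at any point is at most the lower limit of its Poisson averages there. So (\ref{E:upper}) holds for all $|\theta|<\pi$.

Every $y\in S_t$ occurs in this way. By (\ref{E:lower}) and (\ref{E:upper}), $\mcv$ is finite and Lipschitz on $S_t$. A logarithmic potential that is continuous on the support of its measure is continuous everywhere \cite[Theorem 3.1.3]{Ra}. At each point of $S_t$ the graph of $\mcv$ is touched from above by a parabola with second derivative at most $C$, and off $S_t$ the function $\mcv$ is locally concave. It follows that $\eta=C\,dy-\mcv''$ is a positive measure on the circle, of mass $2\pi C$. Comparing Fourier coefficients, we find that $\mu_t$ has the density
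\[
\rho_t(y)=\frac1{2\pi}+\frac1{\pi^2}\int\log|e^{iy}-e^{iz}|\,\eta(dz).
\]
This is bounded above. It is also nonnegative almost everywhere, and evaluating it at a point of a short arc $I$ gives $\eta(I)\log(2/|I|)\le C'$. Thus $\mcv'=H\rho_t$ has a logarithmic modulus of continuity.

Return to arbitrary labels $j_N$. Since $\mcv$ is differentiable, (\ref{E:lower}) and (\ref{E:upper}) force $\beta^++\beta^-=-2\mcv'(y)$. Subtracting (\ref{E:lower}) for $\varphi^-$ from (\ref{E:upper}) then gives (\ref{E:C1}). We have also shown that
\[
\max_j|b^+_j+b^-_j+2\mcv'(x_j)|\to0.
\]
Together with (\ref{E:mono}) for both signs, this gives $|b_l^\pm-b_j^\pm|\le\varpi(|x_l-x_j|)+o(1)$ uniformly, for a suitable concave modulus $\varpi$. The Arzel\`a-Ascoli and McShane theorems yield (\ref{E:bf}). The limits in Lemma \ref{L:weakdrift} determine $f^\pm\mu_t$, and hence $f^\pm$ on $S_t$.
\end{proof}

Write $\mbp_U$ for the law of the bridge on $[s,T]$ given $U_s=U$.

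\begin{prop}\label{P:lin}
Let $0<s<r<T$ and $\eps>0$. There is $\kappa>0$ with the following property. If $U$ is typical at time $s$ and satisfies {\rm(\ref{E:bf})}, and $q$ is a deterministic projection of rank at most $\kappa N$, then for large $N$,
\[
\mbp_U\bigl(\norm{q(b^+_r-b^+_s)q}>\eps\bigr)\le e^{-\kappa N}.
\]
\end{prop}

\begin{proof}
Let $\xi$ be a unit vector and $Y=\xi\xi^*-\frac1N$. By Lemma \ref{L:convex},
\[
h^+_r(e^{i\theta Y}U_r)\ge h^+_r(U_r)\exp\bigl(N\theta\la\xi,b^+_r\xi\ra-CN\theta^2\bigr).
\]
Taking expectations for Brownian motion started from $U$ at time $s$, we obtain
\begin{equation}\label{E:laplace}
\tfrac1N\log\mbe_U\,e^{N\theta\la\xi,b^+_r\xi\ra}\le F^+(x+y)-F^+(x)+C\theta^2.
\end{equation}
Here $F^+$ refers to time $s$, and the $x_j+y_j$ are the eigenangles of $e^{i\theta\xi\xi^*}U$, followed continuously from $\theta=0$. We have $dy_j/d\theta=|\la\xi,v_j\ra|^2$, where the $v_j$ are the eigenvectors of that matrix. So $y$ is a convex combination of the vectors $\theta e_j$. By convexity and (\ref{E:C1}), the right side of (\ref{E:laplace}) is at most
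\[
\sum_jb^+_jy_j+|\theta|\,\varpi(|\theta|)+C\theta^2+o(1).
\]

Choose a trigonometric polynomial $g$ within $\eps/16$ of $f^+$. The formula for $dy_j/d\theta$ gives $\sum_jg(x_j)y_j=\theta\la\xi,g(U)\xi\ra+O_\eps(\theta^2)$. Thus, for a small fixed $\theta$ of either sign and large $N$, the right side of (\ref{E:laplace}) is at most $\theta\la\xi,b_s^+\xi\ra+\eps|\theta|/4$, uniformly in $\xi$. Consequently
\[
\mbp_U\bigl(|\la\xi,(b^+_r-b^+_s)\xi\ra|>\eps/2\bigr)\le2e^{-N\eps|\theta|/4}.
\]
Apply this to a $\frac14$-net of at most $9^{2\kappa N}$ unit vectors in the range of $q$.
\end{proof}

\section{The Limit Shape and Its Gaps}\label{s:shape}

We now decide when the individual matrices $U_t$ have no outliers. First we show that the limit shape is unique. The equations (\ref{E:euler}) below were predicted in \cite{GM}. On the real line they were established, together with uniqueness by convexity, by Guionnet \cite{Gu}.

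\begin{prop}\label{P:unique}
The limit shape is determined by $X(0,\cdot)$ and $X(T,\cdot)$. In particular, all the limits above hold along the full sequence.
\end{prop}

\begin{proof}
Let $v=(f^+_t-f^-_t)/2$, and drop the subscripts $t$ and $\mu_t$. By (\ref{E:ito}) in the two directions of time,
\[
\partial_t\int\psi\rho=\pm\int(\psi'f^\pm+\mci\psi)\rho.
\]
For $t<r$ we have $\mbe\tr(\psi(U_t)b_t^+)=\mbe\tr(\psi(U_t)b_r^+)$. Differentiate the right side in $t$ by the time reversal of (\ref{E:ito}), and then replace $b_r^+$ by $b_t^+$ again. Doing the same for $b^-$ and passing to the limit in the integrated equations, we get
\[
\partial_t\int\psi f^\pm\rho=\mp\int(\psi'f^\mp+\mci\psi)f^\pm\rho.
\]
Since $f^++f^-=-2H\rho$, this gives
\[
\partial_t\int\psi v\rho=\int\psi'v^2\rho+\int\bigl(\mci\psi-\psi'H\rho\bigr)\rho\,H\rho.
\]
Now $\mci\psi=(\psi H\rho-H(\psi\rho))'$, and $H(\rho H\rho)-\frac12((H\rho)^2-\pi^2\rho^2)$ is constant. So the last integral equals $-\frac{\pi^2}3\int\psi'\rho^3$ for smooth $\rho$, and by approximation in $L^3$ for bounded $\rho$. Thus, weakly on $(0,T)$,
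\begin{equation}\label{E:euler}
\partial_t\rho+\partial_x(\rho v)=0,\qquad\partial_t(\rho v)+\partial_x\Bigl(\rho v^2-\frac{\pi^2}3\rho^3\Bigr)=0.
\end{equation}
Both $\rho$ and $v$ are locally bounded, so Lipschitz test functions are allowed.

Let $\Lambda(t,\cdot)$ be the inverse of $X(t,\cdot)$, so that $\partial_x\Lambda=\rho$. The condition $\int_0^1X\,d\alpha=0$ makes $\int_0^{2\pi}\Lambda\,dx$ constant, and $\int\rho v=0$ because $\tr b^\pm=0$. The first equation in (\ref{E:euler}) therefore gives $\partial_t\Lambda=-\rho v$. So $\Lambda$ is locally Lipschitz, and $X$ has weak time derivative $\dot X=v(t,X)$. Put $R=\rho(t,X)$. The pointwise derivative $\partial_\alpha X$ equals $1/R$ almost everywhere.

Let $\tilde X$ be another limit shape with the same values at $0$ and $T$, and let $\tilde X_\delta$ be a mollification of it in $\alpha$. Testing the second equation in (\ref{E:euler}) against the periodic function $x-\tilde X_\delta(t,\Lambda(t,x))$ gives
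\[
\frac d{dt}\int_0^1(X-\tilde X_\delta)\dot X\,d\alpha=\int_0^1\Bigl[(\dot X-\dot{\tilde X}_\delta)\dot X+\frac{\pi^2}3R^3\Bigl(\partial_\alpha\tilde X_\delta-\frac1R\Bigr)\Bigr]d\alpha.
\]
Let $\delta\to0$, using Fatou's lemma, and add the inequality obtained by exchanging the two shapes. In the sense of distributions,
\[
\frac{d^2}{dt^2}\int_0^1\frac{(X-\tilde X)^2}2\,d\alpha\ge\int_0^1\Bigl[(\dot X-\dot{\tilde X})^2+\frac{\pi^2}3(R^3-\tilde R^3)\Bigl(\frac1{\tilde R}-\frac1R\Bigr)\Bigr]d\alpha\ge0.
\]
The integral on the left is continuous on $[0,T]$, nonnegative, and zero at both ends. Being convex, it vanishes.
\end{proof}

\begin{lemma}\label{L:gap}
Let $j=j_N$ and $1\le k=k_N=o(N)$. If $m_j\to y$ and $m_{j+k}\to y'$ uniformly along a subsequence, then $y'-y$ is convex on $[0,T]$.
\end{lemma}

\begin{proof}
A continuous nonnegative function is convex if it is locally convex where it is positive. By symmetry, it is therefore enough to show that $y'$ lies below its chord $\ell$ on each interval $[t_0,t_1]\subset(0,T)$ on which $\max y<\min y'$.

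Add to all the $x_l$ one common independent Brownian motion of variance $N^{-2}$. Condition on the values at $t_0$ and $t_1$, and on the paths whose labels are not $j+1,\dots,j+k$ modulo $N$. The remaining $k$ paths are then independent Brownian bridges of variance $1/N$, conditioned to avoid each other, the floor $x_j$ and the ceiling $x_{j+k+1}$. Such an ensemble increases stochastically with its endpoints, its floor and its ceiling (\cite[Lemmas 2.6 and 2.7]{CH}; see \cite{AH} for the form with a ceiling). With probability tending to one, it is therefore dominated by the ensemble with floor $\ell$, no ceiling, and all endpoints on $\ell+\eps$.

Without the floor, the latter ensemble is $\ell+\eps$ plus the eigenvalues of a $k\times k$ hermitian Brownian bridge, whose maximal norm is $O(\sqrt{k/N})$ in probability. So the floor is avoided with probability tending to one, and $y'\le\ell+\eps$.
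\end{proof}

\begin{definition}
A number $\alpha$ is a {\rm persistent gap} if $X(t,\alpha-)<X(t,\alpha+)$ for all $t\in[0,T]$. It is {\rm crossed} if, along a subsequence, there are labels $j$ with $j/N\to\alpha$ such that $a^-_j\to X(0,\alpha\pm)$ and $a^+_j\to X(T,\alpha\mp)$ for one choice of sign.
\end{definition}

\begin{prop}\label{P:outliers}
The sequence $e^{im(t)}$ has no outliers for every $t\in[0,T]$ if and only if $e^{ia^-}$ and $e^{ia^+}$ have none and no persistent gap is crossed.
\end{prop}

\begin{proof}
We may assume that $e^{ia^\pm}$ have no outliers. Consider any labels and any subsequence for which $j/N\to\alpha$ and $m_j\to y$ uniformly. Put
\[
g_-=y-X(\cdot,\alpha-)\ge0,\qquad g_+=X(\cdot,\alpha+)-y\ge0.
\]
Then $y(t)\notin S_t$ exactly when $g_-(t)g_+(t)>0$. If $k/N\to0$ slowly enough, then $m_{j\pm k}\to X(\cdot,\alpha\pm)$. So $g_-$ and $g_+$ are convex by Lemma \ref{L:gap}.

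If one of them vanishes at both ends, it vanishes identically. Otherwise, since $g_-g_+=0$ at both ends, we have up to symmetry
\[
g_+(0)=0<g_+(T),\qquad g_-(T)=0<g_-(0).
\]
If both functions vanish at some time $t_0$, then $g_+=0$ on $[0,t_0]$ and $g_-=0$ on $[t_0,T]$, and there is again no outlier. The remaining case is exactly that of a crossed persistent gap. In that case the nonempty open sets $\{g_->0\}$ and $\{g_+>0\}$ cover $[0,T]$. Hence they meet, and there is an outlier.
\end{proof}

For the disc the criterion can be made explicit. Let $a^-=0$, let $A_N$ be the diagonal matrix $a^+$, and let $\nu$ be its limiting spectral measure. Let $\nu_t$ be the free convolution of the dilation of $\nu$ by $t/T$ with the centered semicircle law of variance $t(T-t)/T$. We call $(\nu,T)$ \emph{subcritical} if the support of $\nu_t$ has diameter less than $2\pi$ for every $t\in[0,T]$.

\begin{prop}\label{P:disc}
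For the disc, the condition in Proposition \ref{P:outliers} is equivalent to the following: $A_N$ has no outliers, if $(\nu,T)$ is subcritical; $e^{iA_N}$ has no outliers, if it is not.
\end{prop}

\begin{proof}
The function $X(0,\cdot)$ jumps only at the integers. So, up to periodicity, $0$ is the only possible persistent gap. Suppose that it is persistent and that $e^{iA_N}$ has no outliers. Then an outlier of $A_N$ must have $j/N\to0$ and $a_j^+\to X(T,0-)$, or $j/N\to1$ and $a^+_j\to X(T,1+)$, where $1\le j\le N$. These are precisely the ways in which the gap can be crossed. Since $e^{iA_N}$ has no outliers when $A_N$ has none, it remains to show that $0$ is persistent if and only if $(\nu,T)$ is subcritical.

Both conditions depend only on $(\nu,T)$, and both imply that the support of $\nu$ has diameter less than $2\pi$. So we may choose $A_N$ without outliers. Let $Z_t$ be the traceless hermitian Brownian bridge from $0$ to $A_N$, and let $d$ be the maximum over $t$ of the diameter of its spectrum. Its eigenvalues form a Brownian bridge conditioned to stay ordered, so conditioning them further on $d<2\pi$ gives $x(\cdot)$. The spectral measure of $Z_t$ tends to $\nu_t$, and almost surely $Z_t$ has no outliers \cite{Ma}. In the subcritical case, this and the norm continuity of $Z_t$ give $\mbp(d<2\pi)\to1$. Then $X(t,\cdot)$ is the quantile function of $\nu_t$, and $0$ is persistent.

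Conversely, let $0$ be persistent. By Lemma \ref{L:gap}, $m_1\to X(\cdot,0+)$ and $m_N\to X(\cdot,1-)$. So $\mbp(d<2\pi-\eps)/\mbp(d<2\pi)\to1$ for some $\eps>0$. Now $d$ is a convex function of a Gaussian path, so $u\mapsto\log\mbp(d<u)$ is concave. It follows that $\mbp(d<u)/\mbp(d<2\pi)\to1$ for every fixed $u>2\pi$. Taking $u$ large shows that $\mbp(d<2\pi)\to1$. Again $X(t,\cdot)$ is the quantile function of $\nu_t$, and $(\nu,T)$ is subcritical.
\end{proof}

\section{Open Wilson Lines}\label{s:lines}

In this section we show that matrix entries of words in the future of the bridge are concentrated. Fix $0<s<r<T$ and a sequence $U$ that is typical at time $s$. Passing to a subsequence, we assume that (\ref{E:bf}) holds and that the spectra of $U$ converge to a compact set $S\supset S_s$. A function in $C(S)$ is applied to $U$ through any continuous extension; the choice affects the result by $o(1)$ in norm. We work under $\mbp_U$. A \emph{letter} is a matrix $U_t^{\pm1}$ with $s\le t<r$, and a \emph{word} is a product of letters.

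A random matrix $Q$ \emph{concentrates at} a deterministic matrix $Q_0$ if $\la\xi,(Q-Q_0)\xi'\ra\to0$ exponentially for all sequences of deterministic unit vectors $\xi,\xi'$. Choosing the worst vectors shows that the rate is then uniform in $\xi$ and $\xi'$. In particular $\tr(P(Q-Q_0))\to0$ exponentially for bounded deterministic $P$.

Consider fixed polynomials in the letters and in bounded deterministic matrices. A \emph{tilt} is an expectation
\[
\te[\,\cdot\,]=\frac{\mbe_U[\,\cdot\;e^{\lambda N\Gamma}]}{\mbe_U[e^{\lambda N\Gamma}]},\qquad\Gamma=\re\la\xi,Q'\xi'\ra,\qquad\lambda=\lambda_N\to0,
\]
where $Q'$ is such a polynomial. Its density is $e^{o(N)}$, so exponential estimates survive tilting.

Conversely, \emph{a polynomial $Q$ concentrates at $Q_0$ if $\Vert\te Q-Q_0\Vert\to0$ for every tilt.} Indeed, suppose that $\gamma=\re\la\xi,(Q-Q_0)\xi'\ra$ exceeds $\eps$ with probability at least $e^{-\delta_NN}$, where $0<\delta_N\to0$. The convex function $\frac1N\log\mbe_Ue^{\lambda N\gamma}$ vanishes at $0$ and is at least $\lambda\eps/2$ at $\lambda=2\delta_N/\eps$. Its derivative there is $\te\gamma$, which is therefore at least $\eps/2$.

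The next lemma is a form of the Makeenko-Migdal equations \cite{MM,Le17} for open lines. Proposition \ref{P:lin} is what allows us to close them. For a smooth kernel $K$ on the torus and a matrix $A$, let $\mathsf K(A)$ be the function $x\mapsto\tr(K(x,U)A)$ applied to $U$.

\begin{lemma}\label{L:mm}
Let $w_t=U_t^\sigma w'$, where $\sigma=\pm1$ and $w'$ is a word. Let $Z$ be a product of letters and bounded deterministic matrices. For each $\eps>0$ there are a smooth kernel $K$ and a continuous function $c$ with $\re c\le0$ such that, for every tilt and all but finitely many $t\in(s,r)$,
\begin{equation}\label{E:mm}
\frac d{dt}\te[w_tZ]=c(U)\,\te[w_tZ]+\sum\pm\te[\tr(A)B]+\sum\pm\te[\mathsf K(A)B]+\mathcal R_t.
\end{equation}
The sums have at most three terms for each letter. In each term $w_tZ=AB$ is cut next to a letter, possibly in the middle of an inserted factor $UU^{-1}$, and $A$ contains the first letter. The remainder is bounded uniformly in $N$ and $t$, and $\limsup_N\norm{\mathcal R_t}\le C\eps$. The operator with kernel $K$ has norm at most $C$ on $L^2(\mu_s)$. The constant $C$ does not depend on $\eps$.
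\end{lemma}

\begin{proof}
Up to normalization, $\te$ is expectation for Brownian motion $W$ started from $U$ at time $s$, with the weight $h^+_r(W_r)e^{\lambda N\Gamma}$. We use two identities for $W$. In both, a derivative falling on $e^{\lambda N\Gamma}$ contributes a matrix of norm $O(\lambda)$, by the second formula in (\ref{E:casimir}).

Let $\Psi$ be a smooth function of $W_{t_1},\dots,W_{t_n}$, where $s=t_0<t_1<\dots<t_n$. Let $\nabla_{k,p}$ differentiate the $k$th variable along left multiplication by $e^{i\theta Y_p}$. Write $W_{t_k}=Ug_1\cdots g_k$ with independent increments $g_l$. By conjugation invariance of the Laplacian, the derivative of $\mbe\Psi$ with respect to the duration $t_k-t_{k-1}$ is $\frac12\sum_p\mbe(\sum_{l\ge k}\nabla_{l,p})^2\Psi$. Hence
\[
\partial_{t_k}\mbe\Psi=\sum_p\mbe\Bigl(\tfrac12\nabla_{k,p}^2+\sum_{l>k}\nabla_{k,p}\nabla_{l,p}\Bigr)\Psi.
\]
The same holds for right multiplication. We use left multiplication if $\sigma=1$ and right multiplication if $\sigma=-1$, so that differentiating the first letter puts $i\sigma Y_p$ in front of the whole product. By (\ref{E:casimir}), if $t$ differs from all the other times involved, then
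\begin{equation}\label{E:first}
\frac d{dt}\te[w_tZ]=-\tfrac12\te[w_tZ]+i\sigma\,\te[b^+_rw_tZ]+\sum\pm\te[\tr(A)B]+o(1).
\end{equation}

Next, the law of $W$ is invariant under $W_t\mapsto Ue^{i\theta Y_p}U^{-1}W_te^{-i\theta Y_p}$. Write $\partial_p$ for the derivative at $\theta=0$. Then
\begin{gather*}
\partial_pW_t=i(UY_pU^{-1}W_t-W_tY_p),\qquad\partial_pW_t^{-1}=i(Y_pW_t^{-1}-W_t^{-1}UY_pU^{-1}),\\
\partial_p\log h^+_r(W_r)=N\Tr\bigl((U^{-1}b^+_rU-b^+_r)Y_p\bigr).
\end{gather*}
Apply this invariance to $w_tZ$ times the weight, multiply on the left by $\phi(U)Y_p\psi(U)$, and sum over $p$. For continuous $\phi$ and $\psi$ we get
\begin{equation}\label{E:second}
\te\bigl[\phi(U)(U^{-1}b^+_rU-b^+_r)\psi(U)\,w_tZ\bigr]=-\phi(U)\sum_pY_p\,\psi(U)\,\te[\partial_p(w_tZ)]+o(1).
\end{equation}
This identity determines the part of $b_r^+$ that is far from the diagonal in an eigenbasis of $U$. We now treat the part near the diagonal.

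Let $2\pi/\delta$ be a large integer. Choose a smooth partition of unity $\phi_m$ on the circle, with $\phi_m$ supported within $\delta$ of $m\delta$. Choose smooth $\tilde\phi_m$ with values in $[0,1]$, equal to $1$ within $2\delta$ of $m\delta$ and to $0$ beyond $3\delta$. Put
\[
\chi(x,y)=\sum_m\phi_m(x)\tilde\phi_m(y),\qquad K(x,y)=\frac{1-\chi(x,y)}{e^{i(y-x)}-1},\qquad b^\sharp=\sum_m\phi_m(U)\,b^+_r\,\tilde\phi_m(U).
\]
We have $\chi=1$ for $|x-y|\le\delta$ and $\chi=0$ for $|x-y|\ge4\delta$. So $K$ is smooth, and it differs from $(e^{i(y-x)}-1)^{-1}\mathbf 1_{|x-y|>\delta}$ by a kernel of size $O(1/\delta)$ supported where $|x-y|\le4\delta$. Truncated Hilbert transforms are uniformly bounded on $L^2$, and $\rho_s\le C$. This gives the bound on $K$.

Let $q_m$ be the spectral projection of $U$ for the support of $\tilde\phi_m$. Since $b_s^+$ commutes with $U$,
\[
\Vert b^\sharp-b^+_s\Vert\le3\max_m\norm{q_m(b^+_r-b^+_s)q_m}.
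\]
The rank of $q_m$ is at most $C\delta N$ for large $N$. By Proposition \ref{P:lin} and (\ref{E:bf}), we can fix $\delta$ so that $\Vert b^\sharp-f^+(U)\Vert\le4\eps$ outside an exponentially unlikely event.

Finally, expand $K$ in its absolutely convergent Fourier series $\sum\phi(x)\psi(y)$, and sum (\ref{E:second}) over its terms. The left side becomes $\te[(b^+_r-b^\sharp)w_tZ]$. By (\ref{E:casimir}), the right side is a sum of terms $\pm i\,\te[\mathsf K(A)B]$, up to $o(1)$. Substitute this in (\ref{E:first}), and separate the one term whose cut precedes the first letter. We obtain (\ref{E:mm}) with
\[
c(x)=-\tfrac12+i\sigma f^+(x)+\sigma\int K(x,y)\,e^{i(1+\sigma)(y-x)/2}\,\mu_s(dy).
\]
For either sign, $\re c(x)=-\frac12\int\chi(x,y)\,\mu_s(dy)\le0$.
\end{proof}

\begin{prop}\label{P:words}
Every word $w$ concentrates at $\Phi_w(U)$ for some $\Phi_w\in C(S)$. The restriction of $\Phi_w$ to $S_s$ does not depend on the typical sequence. The functions $\Phi_w$ for words of a given length have a common modulus of continuity, uniformly for $s$ and $r$ in a compact subset of $(0,T)$.
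\end{prop}

\begin{proof}
We use induction on the length, the empty word being trivial. Embed $w$ in the family $w_t=U_t^\sigma w'$, fix a tilt, and put $M_t=\te w_t$. In (\ref{E:mm}) with $Z=1$, each $B$ is a shorter word, possibly multiplied by $U^{-1}$. It concentrates, so it may be replaced by a deterministic function of $U$. The term then depends on $A$ only through $\te A$, which is known by induction unless $A$ is $w_t$ or $w_tU$. Thus
\begin{equation}\label{E:ode}
\dot M_t=c(U)M_t+\mathsf L_t(M_t)+\Sigma_t(U)+\mathcal R_t,\qquad M_s=\Phi_s(U)+o(1).
\end{equation}
Here $\Phi_s=e^{i\sigma x}\Phi_{w'}$ and $\Sigma_t\in C(S)$ are determined by shorter words, and $\mathsf L_t(M)$ is a sum of at most two terms of the form $\pm\tr M$, $\pm\mathsf K(M)$ or $\pm\mathsf K(MU)U^{-1}$.

We also write $\mathsf L_t$ for the operator on functions obtained by replacing $\tr$ with integration against $\mu_s$. Its norm on $L^2(\mu_s)$ is at most $C$, independently of $\eps$. Since $K$ is smooth, the matrix operator $\mathsf L_t$ has norm at most $C+o(1)$ for $\norm\cdot_2$. For fixed $\eps$, it is also bounded from $\norm\cdot_2$ to $\norm\cdot$, uniformly in $N$.

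Let $\Phi^\eps_t\in C(S)$ solve $\dot\Phi=c\Phi+\mathsf L_t\Phi+\Sigma_t$ with initial value $\Phi_s$. Since $\re c\le0$, Gronwall's inequality gives
\[
\limsup_N\norm{M_t-\Phi^\eps_t(U)}_2\le C\eps.
\]
Hence $\Phi_t^\eps$ has a limit $\Phi_t$ in $L^2(\mu_s)$ as $\eps\to0$. The equation for $\Phi^\eps_t$ restricts to $S_s$, so this limit depends on neither the tilt nor the typical sequence. It follows that, for each fixed $\eps$, $\mathsf L_t(M_t)-(\mathsf L_t\Phi_t)(U)\to0$ in operator norm.

Now apply Duhamel's formula to (\ref{E:ode}) in operator norm. It gives
\begin{gather*}
\limsup_N\norm{M_t-\Psi^\eps_t(U)}\le C\eps,\\
\Psi^\eps_t=e^{(t-s)c}\Phi_s+\int_s^te^{(t-t')c}(\mathsf L_{t'}\Phi_{t'}+\Sigma_{t'})\,dt'\in C(S).
\end{gather*}
So $\Psi_t^\eps$ converges uniformly on $S$, with error at most $C\eps$, to a function $\Phi_{w_t}$. This function equals $\Phi_t$ almost everywhere for $\mu_s$, and $\norm{M_t-\Phi_{w_t}(U)}\to0$. Since the tilt was arbitrary, $w_t$ concentrates.

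For fixed $\eps$ the functions $\Psi^\eps_t$ are equicontinuous, uniformly in the times, by the induction hypothesis, the smoothness of $K$ and the modulus of $f^+$. Therefore so are their uniform limits.
\end{proof}

By norm approximation, every polynomial $Q$ in the letters and in continuous functions of $U$ concentrates at some $\Phi_Q(U)$. Call $Q$ \emph{centered} if $\Phi_Q=0$. Call a bounded sequence of deterministic matrices $P$ \emph{centered} if $\tr(U^kP)\to0$ for all integers $k$.

\begin{prop}\label{P:alternating}
If the polynomials $Q_1,\dots,Q_n$ and the deterministic matrices $P_1,\dots,P_{n-1}$ are centered, then $Q_1P_1Q_2\cdots P_{n-1}Q_n$ concentrates at $0$. For $n\ge2$ this holds even if $Q_1$ is not centered.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being the definition. Let $n\ge2$ and $Z=P_1Q_2\cdots Q_n$. By approximation, it suffices to prove that $\te[wZ]\to0$ in norm for every word $w$ and every tilt. For the empty word this follows from the case $n-1$. We continue by induction on the length of $w=w_t$, applying (\ref{E:mm}) to each monomial of $Z$.

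Suppose first that a cut falls in $Q_k$, where $k\ge2$. By cyclicity, the traces in the corresponding term have the form
\[
\tr(QP_1Q_2\cdots Q_{k-1}P_{k-1})
\]
for some polynomial $Q$. For $k\ge3$ this tends exponentially to $0$, by the case $k-1$ of the proposition. For $k=2$ it is asymptotic to $\tr(\Phi_Q(U)P_1)$, which tends to $0$ because $P_1$ is centered.

If the cut falls in $w_t$, the traces converge exponentially to constants by Proposition \ref{P:words}, while $\te B\to0$ by the induction on the length.

Both sums in (\ref{E:mm}) are therefore $o(1)$, as is the initial value $\te[w_sZ]$. Since $\re c\le0$, we get $\limsup_N\Vert\te[w_tZ]\Vert\le C\eps$ for every $\eps>0$.
\end{proof}

\section{The Large-$N$ Limit and Norms of Holonomies}\label{s:limit}

We can now prove the main results. For a uniformly bounded sequence of random matrices $Z=(Z_N)$, let
\[
|Z|=\inf\{c:\ \mbp(\norm{Z_N}>c)\text{ decays exponentially in }N\}.
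\]
This is a $C^*$-seminorm. Let $\mathcal N$ be the associated $C^*$-algebra, and let $\mca\subset\mathcal N$ be generated by the $U_t$. By Lemma \ref{L:modulus}, $t\mapsto U_t$ is norm continuous in $\mca$.

We first explain how to remove the conditioning in section \ref{s:lines}. Suppose that some events have probability $e^{-o(N)}$. Then, with probability $e^{-o(N)}$, their conditional probability given the path up to time $s$ is $e^{-o(N)}$. By the selection principle we can choose such paths along which $U_s$ is typical. We can also require any countable family of exponential limits, for functions of the path up to time $s$, to hold along them. So an exponential estimate holds under $\mbp$ if it holds under $\mbp_U$ along some subsequence of every such choice.

In particular, by Proposition \ref{P:words}, $\tr w\to\int\Phi_w\,d\mu_s$ exponentially for every word with times in $[s,r)$. These limits extend by continuity to a tracial state $\tau$ on $\mca$. Let $\pi$ be its GNS representation, and put $u_t=\pi(U_t)$.

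For $0<s<T$, let $\mcp_s$ and $\mcf_s$ be the $C^*$-subalgebras of $\mca$ generated by the $U_t$ with $t\le s$ and with $t\ge s$, respectively. For $Z\in\mca$, let $\mce_sZ\in L^\infty(\mu_s)$ be the trace preserving conditional expectation of $\pi(Z)$ onto the von Neumann algebra $W^*(u_s)$. We call $Z$ centered if $\mce_sZ=0$.

If $e^{im(s)}$ has no outliers, then $U_s$ has spectrum $S_s$ in $\mca$, by Lemma \ref{L:modulus}. In that case $\pi$ is injective on $C^*(U_s)$, which we identify with $C(S_s)$.

\begin{lemma}\label{L:markov}
Suppose that $e^{im(t)}$ has no outliers for every $t$. Then:
\begin{itemize}
\item[(i)] $\pi(\mcp_s)''$ and $\pi(\mcf_s)''$ are free with amalgamation over $W^*(u_s)$.
\item[(ii)] If $P_i\in\mcp_s$ and $Q_i\in\mcf_s$ are centered and $J,J'\in\mcp_s\cap\ker\pi$, then
\[
J\,Q_1P_1Q_2\cdots P_{n-1}Q_n\,J'=0.
\]
\item[(iii)] For every $Z\in\mca$ we have $\mce_sZ\in C(S_s)$, and $s\mapsto\mce_sZ$ is a norm continuous map from $(0,T)$ to $\mca$.
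\end{itemize}
\end{lemma}

\begin{proof}
Now $S=S_s$ in section \ref{s:lines}, and $\mce_sw=\Phi_w$ for words in the future of $s$. So $\mce_s$ maps $\mcf_s$ into $C(S_s)$, and by time reversal it does the same for $\mcp_s$. Every centered element of either algebra is therefore a norm limit of elements $Z-\mce_sZ$, with $Z$ a polynomial in the $U_t^{\pm1}$, $0<t<T$. We may assume that the $P_i$ and $Q_i$ have this form.

Let $Q=Q_1P_1\cdots Q_n$, and condition on the past as above. Then $Q$ concentrates at $0$ by Proposition \ref{P:alternating}. So $\tau(PQ)=0$ for all $P\in\mcp_s$, which proves (i).

For (ii), approximate $J$ and $J'$ within $\eps$ by polynomials $J_0$ and $J_0'$ in the past. Then $\norm{\pi(J_0)}\le\eps$. By convergence of the moments of $J_0^*J_0$, along the chosen paths $J_0$ is the sum of a matrix of norm at most $2\eps$ and a bounded matrix of rank $o(N)$. The same holds for $J_0'$. The unit sphere of a subspace of dimension $o(N)$ has a $\frac14$-net of $e^{o(N)}$ points. So the compression of $Q$ between two such subspaces tends exponentially to $0$ in norm. Hence $|JQJ'|\le C\eps$.

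For (iii), we claim that the functions $\mce_sw$, for words $w$ of bounded length, are equicontinuous when all the times stay in a compact subset of $(0,T)$. For words in the future alone or in the past alone this is Proposition \ref{P:words}. It remains true if we insert functions of $U_s$ from a bounded equicontinuous family, since these are uniformly approximated by trigonometric polynomials of bounded degree. A general word is an alternating product $Z_1\cdots Z_n$ of past and future blocks. By (i), $\mce_s\prod_i(Z_i-\mce_sZ_i)=0$. Expanding this identity expresses $\mce_sw$ through products with fewer blocks and with such insertions. The claim follows by induction on $n$.

Now let $s_k\to s$, and extend the functions $\mce_{s_k}w$ equicontinuously to the circle. If a subsequence converges uniformly to $g$, then along it $\mce_{s_k}w\to g(U_s)$ in $\mca$. Since $\tau(w\,\psi(U_{s_k}))\to\tau(w\,\psi(U_s))$ for continuous $\psi$, we have $g=\mce_sw$ on $S_s$. This proves (iii) for words, and by density for all $Z$.
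\end{proof}

We shall use Voiculescu's subordination theorem \cite{Vo} in the following form. Let $\mathcal M_1$ and $\mathcal M_2$ be subalgebras of a tracial von Neumann algebra that are free over a common subalgebra $\mathcal D$. Let $E_1$, $E_2$ and $\mce$ be the conditional expectations onto these three algebras. Suppose that $L_i\in\mathcal M_i$ are self-adjoint and that $L_1+L_2$ is positive with bounded inverse $R$. Then there are self-adjoint $\omega_1,\omega_2\in\mathcal D$ such that
\begin{equation}\label{E:sub}
E_iR=(L_i+\omega_i)^{-1},\qquad\omega_i=\bigl(1-\mce(L_iR)\bigr)(\mce R)^{-1},\qquad\omega_1+\omega_2=(\mce R)^{-1}.
\end{equation}
The theorem is stated in \cite{Vo} for resolvents in the upper half plane, and the first identity follows on letting the spectral parameter tend to $0$. The second follows from the first by applying $\mce$, and the third by adding.

The use of subordination to locate outliers is due to Belinschi, Bercovici, Capitaine and F\'evrier \cite{BBCF}, among others. Below we apply it over many short time steps.

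\begin{theorem}\label{T:bridge}
For every $*$-polynomial $P$ and all $t_1,\dots,t_n\in[0,T]$,
\[
\tr P(U_{t_1},\dots,U_{t_n})\to\tau\bigl(P(u_{t_1},\dots,u_{t_n})\bigr)\quad\text{exponentially}.
\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $\norm{P(U_{t_1},\dots,U_{t_n})}\to\norm{P(u_{t_1},\dots,u_{t_n})}$ in probability, for all $P$ and all $t_i$;
\item[(b)] all these norms converge exponentially to the same limits;
\item[(c)] $e^{ia^-}$ and $e^{ia^+}$ have no outliers, and no persistent gap is crossed.
\end{itemize}
\end{theorem}

\begin{proof}
The convergence of traces was proved above, and (b) implies (a). Under (a), the spectrum of each $U_t$ approaches $S_t$ in probability, so (c) follows from Lemma \ref{L:modulus} and Proposition \ref{P:outliers}.

Assume (c), so that Lemma \ref{L:markov} applies. The lower bounds in (b) follow from the convergence of the traces of $(P^*P)^k$. The upper bounds say that $\pi$ is isometric on $\mca$.

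\emph{Linearization.} Write $L>0$ if $L$ is positive and invertible. We must show that $\pi(L)>0$ implies $L>0$ for self-adjoint polynomials $L$ in the $U_t^{\pm1}$, $0<t<T$. We allow matrix coefficients and reduce to degree one, as in \cite{Pi}. For words $w_1,w_2$ and a coefficient $\beta$,
\[
\beta w_1^*w_2+\beta^*w_2^*w_1=\beta\beta^*+1-D^*D,\qquad\text{where }D=\beta^*w_1-w_2.
\]
Also, $L'-D^*D>0$ if and only if $\left(\begin{smallmatrix}L'&D^*\\D&1\end{smallmatrix}\right)>0$. Applying this to the terms of highest degree lowers the degree, in $\mca$ and in $\pi(\mca)$ alike. So we may assume that
\[
L=\sum_{i=1}^n\phi_i(U_{t_i}),\qquad0<t_1<\dots<t_n<T,\qquad\pi(L)\ge c>0,
\]
where the $\phi_i$ are trigonometric polynomials with values in the hermitian $k\times k$ matrices. From now on all algebras are tensored with $M_k(\mathbb C)$.

\emph{A path ending at $L$.} Let $R=\pi(L)^{-1}\in\pi(\mca)$, and let $E_s$ be the conditional expectation onto $\pi(\mcp_s)''$. Fix $i<n$ and put $L_1=\sum_{l\le i}\phi_l(U_{t_l})$. For $s\in[t_i,t_{i+1}]$ we have $L_1\in\mcp_s$ and $L-L_1\in\mcf_s$. By (\ref{E:sub}) and parts (i) and (iii) of Lemma \ref{L:markov}, there are self-adjoint $\omega(s)\in C^*(U_s)$, norm continuous in $s$, such that
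\[
\Theta_s=L_1+\omega(s)\qquad\text{satisfies}\qquad\pi(\Theta_s)=(E_sR)^{-1}\ge c.
\]
At a common endpoint $s$ of two intervals, the two definitions of $\Theta_s$ differ by an element of $C^*(U_s)\cap\ker\pi$, so they agree. For the same reason $\Theta_{t_n}=L$. Also $\Theta_{t_1}\in C^*(U_{t_1})$, so $\Theta_{t_1}\ge c$. It now suffices to prove that every $\Theta_s$ is invertible, since a continuous path of invertible self-adjoint elements stays positive.

\emph{A short step.} Let $s<t$ lie in the same interval $[t_i,t_{i+1}]$. Suppose that $\Theta_s$ has an inverse $M$, and that $\Delta=\Theta_t-\Theta_s\in\mcf_s$ has norm at most $c/10$. We show that $\Theta_t$ is invertible. By uniform continuity of the path, this will complete the proof. Note that we have no bound on $|M|$, only on $\norm{\pi(M)}$.

Put $G=\mce_sM\in C^*(U_s)$, so that $0<G\le1/c$, and put
\[
Q=\Delta(1+G\Delta)^{-1}\in\mcf_s,\qquad\text{so that }|Q|\le c/9.
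\]
Apply (\ref{E:sub}) to $\pi(\Theta_t)=\pi(\Theta_s)+\pi(\Delta)$. Since $E_s[\pi(\Theta_t)^{-1}]=E_sR=\pi(\Theta_s)^{-1}$, we have $\omega_1=0$ and $\omega_2=G^{-1}$. Hence $\mce_s[(G^{-1}+\Delta)^{-1}]=G$. But $(G^{-1}+\Delta)^{-1}=G-GQG$, so $Q$ is centered.

The element $\pi(M-G)$ has norm at most $1/c$, and it has a lift $P\in\mcp_s$ of the same norm. Thus $M-G=P+J$, where $P$ is centered and $J\in\mcp_s\cap\ker\pi$. Since $|PQ|\le1/9$, the series
\[
Z=Q(1+PQ)^{-1}=Q-QPQ+QPQPQ-\cdots
\]
converges in norm. Applying Lemma \ref{L:markov}(ii) to the matrix entries gives $JZJ=0$. So $(JZ)^2=0$, and $1+JZ$ is invertible, however large $J$ may be. Finally,
\[
M\Theta_t=1+M\Delta=\bigl(1+(P+J)Q\bigr)(1+G\Delta)=(1+JZ)(1+PQ)(1+G\Delta).
\]
All three factors are invertible, and hence so is $\Theta_t$.
\end{proof}

We turn to holonomies, using the construction of L\'evy \cite{Le10}. Let $\mathbb D$ be a closed disc of area $T$ with a basepoint $o$. Choose a Riemannian metric with the given area and with geodesic boundary. The Yang-Mills field with boundary class $e^{iA_N}$ is a multiplicative random map $l\mapsto h_l\in SU(N)$ on rectifiable paths. It is continuous in probability for convergence in variation with fixed endpoints, and piecewise geodesic paths are dense in this sense.

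Finitely many piecewise geodesic loops lie in a graph containing $\partial\mathbb D$. The loops at $o$ in this graph are generated by lassos $l_1,\dots,l_m$, one for each face, whose product is a lasso around $\partial\mathbb D$ \cite[\S2.4]{Le10}. The $h_{l_k}$ are independent heat kernel variables, with times equal to the areas of the faces, conditioned on the class of their product. In other words, they are the increments of the bridge with $a^-=0$ and $a^+=A_N$, taken at the partial sums of these areas.

\begin{theorem}\label{T:disc}
Let $A_N$ be traceless hermitian matrices with spectra of diameter at most $2\pi$, whose spectral measures converge to $\nu$. Let $h$ be the $SU(N)$ Yang-Mills field on the disc of area $T$ with boundary class $e^{iA_N}$. There are unitaries $u_l$, indexed by the rectifiable loops at $o$, in a $C^*$-algebra with a faithful tracial state $\tau$, with the following properties.
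\begin{itemize}
\item[(i)] For all rectifiable loops $l_1,\dots,l_n$ and every $*$-polynomial $P$,
\[
\tr P(h_{l_1},\dots,h_{l_n})\to\tau\bigl(P(u_{l_1},\dots,u_{l_n})\bigr).
\]
The limit depends on the boundary condition only through $\nu$.
\item[(ii)] If $(\nu,T)$ is subcritical, then
\begin{equation}\label{E:strong}
\norm{P(h_{l_1},\dots,h_{l_n})}\to\norm{P(u_{l_1},\dots,u_{l_n})}
\end{equation}
holds in probability for all $P$ and all $l_i$ if and only if $A_N$ has no outliers.
\item[(iii)] If $(\nu,T)$ is not subcritical, then {\rm(\ref{E:strong})} holds in probability for all $P$ and all $l_i$ if and only if $e^{iA_N}$ has no outliers.
\end{itemize}
The convergence in {\rm(i)} is exponential, and so is that in {\rm(\ref{E:strong})} under the stated conditions. In particular, both are then almost sure.
\end{theorem}

\begin{proof}
For piecewise geodesic loops, the convergence statements follow from Theorem \ref{T:bridge} and Proposition \ref{P:disc}. So does the necessity of the conditions, because each $U_t$ has the law of the holonomy of a lasso of area $t$. Interleaving two boundary sequences with the same $\nu$ shows that the limits depend only on $\nu$.

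For rectifiable loops we use L\'evy's extension theorem \cite[Theorem 3.3.1]{Le10}, which was applied to master fields in \cite{CDG}. It concerns a complete metric group in which translations and inversion are isometries, and a multiplicative map from piecewise geodesic paths into this group. Suppose that the image of every short simple loop bounding a disc of area $t$ is within $C\sqrt t$ of the identity. Then the map extends to rectifiable paths, continuously for convergence in variation with fixed endpoints.

Take the group of sequences $(V_N)_{N\ge2}$ of $SU(N)$-valued random variables, with the metric
\[
d(V,V')=\sup_N\bigl(\mbe\norm{V_N-V'_N}^N\bigr)^{1/N}.
\]
The holonomy of a simple loop of area $t$ is conjugate in law to $U_t$, so (\ref{E:modulus}) gives the required bound. By continuity in probability, the extension is the field $h$ itself. Markov's inequality gives $|V-V'|\le d(V,V')$. Hence every $h_l$ is a limit in $\mathcal N$ of holonomies of piecewise geodesic loops.

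The limiting trace therefore extends to the $C^*$-subalgebra of $\mathcal N$ generated by all the $h_l$. Let $u_l$ be the image of $h_l$ in its GNS representation. Then (i) holds exponentially, by approximation. Under the condition in (ii) or (iii), this representation is isometric on a dense subalgebra, and so everywhere. This gives (\ref{E:strong}) exponentially. Almost sure convergence follows from the Borel-Cantelli lemma.
\end{proof}

We close with three special cases.

\emph{The plane.} Enclose the given loops in a disc of area $T>4$. For the unconditioned field, the spectral measure of the boundary holonomy converges almost surely to a law whose support is the whole circle \cite{Bi1,Bi2}. Its quantile function is continuous, and the condition $\Tr A_N=0$ fixes the lift. So the spectral measure of $A_N$ converges and $A_N$ has no outliers. Applying Theorem \ref{T:disc} conditionally gives strong convergence on the plane. The $U(N)$ holonomy of a loop is the $SU(N)$ holonomy times a scalar $e^{i\beta/N}$, with $\beta$ a Gaussian variable of fixed variance. Applied to lassos, the theorem thus contains \cite[Theorem 6.1]{AS}, with the free holonomies of that paper as the limit.

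\emph{The sphere.} The choice $A_N=0$ collapses the boundary to a point. The conditions in (ii) and (iii) both hold, so the convergence is strong for every area. Here subcriticality means $T<\pi^2$, the threshold of Douglas and Kazakov \cite{DK}.

\emph{One unit of flux.} Let $A_N={\rm diag}(0,\dots,0,2\pi)-2\pi/N$. The boundary holonomy is the scalar $e^{-2\pi i/N}$, which tends to $1$ in norm, and the eigenangles form the bridges of total winding number one studied by Liechty and Wang \cite{LW}. The master field is that of the sphere. But $A_N$ has an outlier, so the convergence is strong if and only if $T\ge\pi^2$. Thus the distinction between (ii) and (iii) cannot be removed.

\end{document}
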